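# Gaussian multiplicative chaos near the critical point: almost sure convergence and the second-order expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru, Powell and Sepúlveda proved that the subcritical Liouville measures satisfy $\mu^\gamma/(2-\gamma)\to2\mu'$ in probability. We prove that this convergence holds almost surely, for general log-correlated fields in every dimension. This settles a conjecture of Chen and Pain. With $\varepsilon=\gamma_c-\gamma$, the almost sure error is at most $|\varepsilon|\log^{1+o(1)}(1/|\varepsilon|)$, uniformly in the closed complex subcritical sector. We also identify the next two terms: a logarithmic correction and a totally skewed $1$-stable noise.

## 1. Introduction

### Setting

Let $X$ be a centred Gaussian field on a domain $D\subset\mathbb R^d$ with covariance
$$\log\frac1{|x-y|}+g(x,y),\qquad g\in H^{d+\eta_0}_{\rm loc}(D\times D)\ \text{ for some }\eta_0>0 .$$
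Put $\gamma_c=\sqrt{2d}$, and let $X_\delta$ be a mollification of $X$. For $0<\gamma<\gamma_c$ define, as a limit in probability,
$$\mu^\gamma(dx)=\lim_{\delta\to0}\exp\Big(\gamma X_\delta(x)-\tfrac{\gamma^2}2\big(\mathbb E X_\delta(x)^2-g(x,x)\big)\Big)\,dx .$$
Let $\mu'$ be the critical chaos in the derivative normalisation, with the corresponding factor $e^{\gamma_c^2g(x,x)/2}$. For the planar Gaussian free field (GFF), $e^{g(x,x)}$ is the conformal radius, and these are the Liouville measures of [APS].

### Previous results

The best previous result is
$$\frac{\mu^\gamma}{\gamma_c-\gamma}\longrightarrow2\mu'\quad\text{in probability as }\gamma\uparrow\gamma_c. \tag{1.1}$$
It was proved by Aru, Powell and Sepúlveda [APS] for the GFF, following Madaule's theorem for branching random walks [Ma]. Junnila, Saksman and Webb [JSW, Theorem 5.5] extended it to the class above for $d=2$, and Powell [Po] did so for all $d$.

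More is known for branching Brownian motion. For that model, Chen and Pain [CP, Theorems 1.1 and 1.5] recently proved almost sure convergence as a complex parameter approaches the critical point non-tangentially. They also found a logarithmic correction and $1$-stable fluctuations. They conjecture that (1.1) holds almost surely for multiplicative chaos [CP, Conjecture 1.12]. They leave tangential almost sure convergence open even for branching Brownian motion [CP, Conjecture 1.4].

### New results

Let
$$\Sigma_r=\{\varepsilon\in\mathbb C:\ 0<|\varepsilon|\le r,\ |\arg\varepsilon|\le\pi/4\}.$$
For small $r$, the points $\gamma_c-\varepsilon$ with $\varepsilon\in\Sigma_r$ fill the complex subcritical phase near $\gamma_c$, including its two edges (see [L1]).

Fix a compact $K\subset D$ and $\alpha\in(0,1]$. Let $C^\alpha_K$ be the space of complex $\alpha$-Hölder functions on $\mathbb R^d$ that vanish outside $K$. Write $\|\cdot\|$ for the norm of its dual.

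**Theorem 1.** For some $r_0>0$, the family $(\mu^{\gamma_c-\varepsilon})_{0<\varepsilon\le r_0}$ has a version that extends to a $\|\cdot\|$-continuous function on $\Sigma_{r_0}$, holomorphic in the interior. This version has the following properties.

(a) For every $s\in(0,1)$, as $r\to0$,
$$\mathbb E\sup_{\varepsilon\in\Sigma_r}\Big\|r^{\varepsilon/\gamma_c}\frac{\mu^{\gamma_c-\varepsilon}}{2\varepsilon}-\mu'\Big\|^s=O(r^s).$$

(b) Almost surely, for every $\tau>1$, as $\varepsilon\to0$ in $\Sigma_{r_0}$,
$$\Big\|\frac{\mu^{\gamma_c-\varepsilon}}{\varepsilon}-2\mu'\Big\|=O\Big(|\varepsilon|\log^\tau\frac1{|\varepsilon|}\Big).$$

In particular, almost surely $\mu^\gamma/(\gamma_c-\gamma)\to2\mu'$ vaguely on $D$ as $\gamma\uparrow\gamma_c$.

For $z\in\Sigma_1$, define the rescaled remainder
$$R^z_r=\frac1r\Big(\frac{\mu^{\gamma_c-rz}}{2rz}-\mu'\Big)-\frac z{\gamma_c}\log\frac1r\;\mu' .$$
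For $v>0$, put $\phi_z(v)=1-e^{-z^2v/2}$ and $\Pi(dv)=(2\pi)^{-1/2}v^{-3/2}dv$. Then $\int\phi_z\,d\Pi=z$.

**Theorem 2.** There is a real constant $\kappa_d$, depending only on $d$, with the following property. Let $z_1,\dots,z_m\in\Sigma_1$ and $f_1,\dots,f_m\in C_K^\alpha$, and put
$$u(v,x)=\operatorname{Re}\sum_j\phi_{z_j}(v)f_j(x).$$
For every bounded $\sigma(X)$-measurable $V$,
$$\lim_{r\to0}\mathbb E\Big[Ve^{\,i\operatorname{Re}\sum_jR_r^{z_j}(f_j)}\Big]=\mathbb E\Big[V\exp\iint\Big(-\frac{\pi}{2\gamma_c}|u|+\frac i{\gamma_c}u\log|u|-i\kappa_du\Big)\,d\Pi\,d\mu'\Big].$$

Taking $z=1$ gives the expansion
$$\mu^{\gamma_c-\varepsilon}(f)=2\varepsilon\,\mu'(f)+\frac2{\gamma_c}\,\varepsilon^2\log\frac1\varepsilon\;\mu'(f)+2\varepsilon^2R^1_\varepsilon(f).$$
For $f\ge0$, the remainder $R_\varepsilon^1(f)$ converges in law jointly with $X$. Given $X$, its limit is spectrally negative $1$-stable with scale $\pi\mu'(f)/(2\gamma_c)$. This conditional law depends on the field only through $\mu'$. The expansion also shows that Theorem 1(b) fails for every $\tau<1$.

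The next theorem covers test functions that do not vanish near the boundary, and hence the total Liouville mass.

**Theorem 3.** For the zero-boundary GFF in a bounded simply connected planar domain $D$, Theorems 1 and 2 hold with $C^\alpha(\overline D)$ in place of $C^\alpha_K$.

### Method and credit

We compare the subcritical and derivative martingales through a single hyperbolic sine martingale, whose bracket we bound by the largest weights of the field (§3–4). The stable limit comes from a two-term expansion of the Laplace functional of critical chaos, with a power-saving error (§5–6). That expansion replaces the branching property.

Several ideas have precedents.

- Hyperbolic sine martingales are classical for branching Brownian motion with absorption [HHK].
- The barrier at height of order $\log t$ comes from Maillard and Pain [MP]. Lemma 6.1 is the chaos analogue of their theorem.
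- The use of analyticity to obtain uniformity goes back to Biggins [Bi], and also appears in [CP].
- Lacoin [L2] uses second moments of truncated martingales at criticality.
- Bounds like Lemma 5.1 appear in [BKNSW, Wo].
- The Poisson equation method appears in [DL, BKNSW, BIM].

## 2. The reference field

Fix once and for all a smooth, radial, radially non-increasing $\varphi\ge0$, supported in $B(0,1/2)$, with $\int\varphi^2=1$. Put $k=\varphi*\varphi$. Then $0\le k\le1$, $k(0)=1$, $\nabla k(0)=0$, and $k$ vanishes outside the unit ball.

Given a space-time white noise $\xi$ with filtration $(\mathcal F_t)$, set
$$L_t(x)=\int_0^t\!\!\int e^{ud/2}\varphi(e^u(x-y))\,\xi(du,dy).$$
This field is smooth in $x$, and $d\langle L(x),L(y)\rangle_t=k(e^t(x-y))\,dt$. Its limit $L$ has covariance
$$\log\frac1{|x-y|}+g_*+\int_0^1\frac{1-k(u(x-y))}{u}\,du,$$
where $g_*$ is a constant. The last term is smooth and vanishes on the diagonal.

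Define
$$Y_t=\gamma_ct-L_t,\qquad w_t=e^{\gamma_cL_t-\gamma_c^2t/2}=e^{td}e^{-\gamma_cY_t},$$
$$W_t=w_t\,dx,\qquad W'_t=Y_tw_t\,dx,\qquad W_t^\varepsilon=w_te^{\varepsilon Y_t-\varepsilon^2t/2}dx .$$
Thus $W_t^\varepsilon=e^{\gamma L_t-\gamma^2t/2}dx$ with $\gamma=\gamma_c-\varepsilon$.

We use the following known facts. For real $\varepsilon\in(0,\gamma_c)$, the measures $W_t^\varepsilon$ converge to the subcritical chaos of $L$, which agrees with the one obtained by mollification [Sh]. At criticality, by [DRSV1] and [DRSV2, Proposition 1, Theorems 4 and 5, Corollary 6]:

- **(F1)** Almost surely, $W_t\to0$ and $W'_t\to\nu$ vaguely, where $\nu$ is a positive measure with full support.
- **(F2)** $\sqrt t\,W_t\to\sqrt{2/\pi}\,\nu$ vaguely in probability.
- **(F3)** $\mathbb E\,\nu(A)^s<\infty$ for bounded $A$ and $0<s<1$.

By construction, the law of $\nu$ is invariant under isometries, and its restrictions to sets at distance greater than $1$ are independent. Moreover, $Y_{t+u}(x)-Y_t(x)=\widetilde Y_u(e^tx)$ for a copy $\widetilde Y$ of $Y$ independent of $\mathcal F_t$. So (F1) gives
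$$\nu(f)=\int f(e^{-t}x)\,e^{-\gamma_cY_t(e^{-t}x)}\,\nu^{(t)}(dx), \tag{2.1}$$
where $\nu^{(t)}$ is a copy of $\nu$ independent of $\mathcal F_t$.

Put $\ell=\log2$, $t_n=n\ell$ and $J_n=[t_n,t_{n+1}]$. All cubes are half-open and axis-parallel. Fix a cube $I$ with integer vertices that contains $K$ in its interior. Let $\mathcal D_n$ be the set of its dyadic subcubes of side $2^{-n}$. Constants $C$ may depend on $d$, $I$ and fixed exponents.

## 3. The largest weights

For $B\in\mathcal D_n$ and $q>1$, define
$$\omega_B=\max_{t\in J_n,\,x\in\overline B}e^{-\gamma_cY_t(x)},\qquad\Omega_{N,q}=\Big(\sum_{n\ge N}\sum_{B\in\mathcal D_n}\omega_B^q\Big)^{1/q}.$$

**Lemma 3.1.** For $q>1$ and $0<s<1$,
$$\mathbb E\,\Omega_{N,q}^s\le C(1+N)^{-s/2}.$$
In particular, $\inf_{t\ge0,\,x\in I}Y_t(x)>-\infty$ almost surely. For $1<q\le2$, the sequence $n^{3/2}\sum_{B\in\mathcal D_n}\omega_B^q$ is tight.

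*Proof.* Since $\Omega_{N,q}$ decreases in $q$, we may assume $q\le2$. Put $\lambda=(q-1)\gamma_c$.

*A first moment bound.* Apply Morrey's inequality, with exponent $d+1$, to $e^{-q\gamma_cY_{t_n}/(d+1)}$ on $B\in\mathcal D_n$. It gives
$$\max_{\overline B}e^{-q\gamma_cY_{t_n}}\le C2^{nd}\int_Be^{-q\gamma_cY_{t_n}(x)}\big(1+|2^{-n}\nabla L_{t_n}(x)|^{d+1}\big)\,dx. \tag{3.1}$$
We combine this with three observations.

- The Gaussian vector $2^{-n}\nabla L_{t_n}(x)$ has bounded variance. It is independent of the whole path $Y_\cdot(x)$, because $\nabla k(0)=0$.
- The variable $\max_{J_n\times\overline B}e^{-q\gamma_c(Y_t-Y_{t_n})}$ is independent of $\mathcal F_{t_n}$. By scaling, its mean is a finite constant.
- Under $w_{t_n}(x)\,d\mathbb P$, the path $(Y_t(x))_{t\le t_n}$ is a standard Brownian motion $\beta$.

Hence, for every closed set $\Gamma$ of paths on $[0,t_n]$,
$$\mathbb E\Big[\sum_{B\in\mathcal D_n}\omega_B^q;\ Y_\cdot(x)\in\Gamma\text{ for all }x\in I\Big]\le C\,\mathbb E\big[e^{-\lambda\beta_{t_n}};\ \beta\in\Gamma\big]. \tag{3.2}$$

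Let $m(t,y)=\mathbb E_y[e^{-\lambda\beta_t};\ \min_{[0,t]}\beta\ge0]$. Then
$$m(t,y)\le Cy\,t^{-3/2},\qquad\sup_{y\ge0}\sum_{n\ge0}m(t_n,y)<\infty. \tag{3.3}$$
The first bound holds because the killed transition density from $y$ to $y'$ is at most $Cyy't^{-3/2}$. For the second, use $m(t_{n+1},y)\le Cm(t,y)$ for $t\in J_n$, together with
$$\int_0^\infty m(t,y)\,dt=\int_0^\infty2(y\wedge y')e^{-\lambda y'}dy'\le C.$$

*The case $N=0$.* Let $R=e^{\gamma_ca}\ge2$, and put
$$A_n=\{Y\ge-a\text{ on }[0,t_n]\times I\},\qquad S=\sum_{n\ge0}\mathbf 1_{A_n}\sum_{B\in\mathcal D_n}(\omega_B/R)^q.$$
By (3.2) and (3.3), $\mathbb ES\le CR^{-q}e^{\lambda a}=C/R$. The event $A_0$ always holds, and on $\{S\le1\}$ the event $A_n$ implies $A_{n+1}$. So on $\{S\le1\}$ all the $A_n$ hold and $\Omega_{0,q}\le R$. Therefore
$$\mathbb P(A_n^c)\le\mathbb P(\Omega_{0,q}>R)\le C/R.$$

*The case $N\ge1$.* By (3.2) and the first bound in (3.3),
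$$\mathbb E\Big[\sum_{B\in\mathcal D_N}\omega_B^q;\ A_N\Big]\le Ca\,R^{q-1}N^{-3/2}. \tag{3.4}$$
This proves the tightness claim.

Now write $\rho=R/\sqrt N=e^{-\gamma_ca'}$, and for $n\ge N$ put
$$A_n'=A_N\cap\{Y\ge a'\text{ on }[t_N,t_n]\times I\},\qquad S'=\sum_{n\ge N}\mathbf 1_{A'_n}\sum_{B\in\mathcal D_n}(\omega_B/\rho)^q.$$
By (3.4) and Markov's inequality,
$$\mathbb P(A_N\setminus A_N')\le CaR^{-1}N^{(q-3)/2}\le Ca/R.$$
By (3.2), the Markov property at $t_N$, and (3.3),
$$\mathbb ES'\le C\rho^{-q}e^{-\lambda a'}\,\mathbb P\big(\min_{[0,t_N]}\beta\ge-a\big)\le C\rho^{-1}aN^{-1/2}=Ca/R.$$
On $A_N'\cap\{S'\le1\}$, the same induction shows that all the $A_n'$ hold, so $\Omega_{N,q}\le\rho$. Thus
$$\mathbb P(\sqrt N\,\Omega_{N,q}>R)\le C\frac{\log R}R\qquad(R\ge2).$$
Integrating the tail bounds proves the lemma. ∎

## 4. The main martingale estimate

Fix $s\in(0,1)$, and fix $p\in(1,2]$ with $d(1-1/p)<\alpha/2$.

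**Lemma 4.1.** Let $0\le N<N'$ be integers, and let $\chi\ge0$ be continuous and increasing. Let $U\subset\mathbb C$ be compact, with a probability measure $\pi_U$. Suppose that the measures $M_t^\zeta=m_t^\zeta(x)\,dx$, for $\zeta\in U$ and $t\in[t_N,t_{N'}]$, have densities continuous in $(\zeta,t,x)$, and that
$$m^\zeta_{t_N}=0,\qquad dm_t^\zeta(x)=e^{td}\sigma_t^\zeta(x)\,dL_t(x),\qquad|\sigma_t^\zeta(x)|\le\chi\big(e^{-\gamma_cY_t(x)}\big).$$
Then, with $C$ independent of $N,N',\chi,U,\pi_U$,
$$\mathbb E\sup_t\Big(\int\|M_t^\zeta\|^{16}\pi_U(d\zeta)\Big)^{s/16}\le C\,\mathbb E\Big(\sum_{n\ge N}\sum_{B\in\mathcal D_n}\chi(\omega_B)^p\Big)^{s/p}.$$

*Proof.* Approximate a Hölder function by dyadic step functions and apply Hölder's inequality. For any complex measure $M$ this gives
$$\|M\|\le C\sum_{j\ge0}2^{-\alpha j}\sum_{Q\in\mathcal D_j}|M(Q)|\le C\Big(\sum_{j\ge0}2^{-\alpha j/2}\sum_{Q\in\mathcal D_j}|M(Q)|^p\Big)^{1/p}. \tag{4.1}$$

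Fix $\zeta$ and omit it from the notation. Extend $M$ by $0$ before $t_N$ and as a constant after $t_{N'}$. Put $H_B(t)=\max_{\overline B}\chi(e^{-\gamma_cY_t})$ and
$$A_t=\Big(\sum_{N\le n<N'}\sum_{B\in\mathcal D_n}\Big(\int_{J_n\cap[0,t]}H_B(u)^2du\Big)^{p/2}\Big)^{1/p}.$$
The process $A$ is continuous, adapted and increasing, and does not depend on $\zeta$. Also $A_\infty^p\le\sum_{n\ge N}\sum_B\chi(\omega_B)^p$.

For $t\in J_n$, the kernel $k(e^t(x-y))$ vanishes unless $x$ and $y$ lie in equal or touching cubes of $\mathcal D_n$. Writing $\langle M(Q)\rangle$ for the bracket of $M(Q)$ with its conjugate, we get
$$\frac d{dt}\langle M(Q)\rangle_t\le e^{2td}\iint_{Q^2}|\sigma_t(x)\sigma_t(y)|\,k(e^t(x-y))\,dx\,dy\le C\sum_{B\in\mathcal D_n}\Big(\frac{|B\cap Q|}{|B|}\Big)^2H_B(t)^2.$$
The function $x^{p/2}$ is subadditive, and $\sum_{Q\in\mathcal D_j}(|B\cap Q|/|B|)^p\le1$. Hence, for every $j$,
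$$\sum_{Q\in\mathcal D_j}\langle M(Q)\rangle_t^{p/2}\le CA_t^p.$$
By (4.1) and the Burkholder–Davis–Gundy inequality, all stopping times $\tau_1\le\tau_2$ satisfy
$$\mathbb E\sup_t\|M_{t\wedge\tau_2}-M_{t\wedge\tau_1}\|^p\le C\,\mathbb E[A_{\tau_2}^p;\ \tau_1<\tau_2].$$
Take $\tau_1=\inf\{t:\|M_t\|>y\}$ and $\tau_2=\tau_1\vee\inf\{t:A_t>\theta y\}$. With $M^*=\sup_t\|M_t\|$, we obtain
$$\mathbb P(M^*>2y,\ A_\infty\le\theta y)\le C\theta^p\,\mathbb P(M^*>y)\qquad(y,\theta>0).$$
The good-$\lambda$ lemma [RY, §IV.4] now gives $\mathbb E(M^*)^{16}\le C\,\mathbb EA_\infty^{16}$.

The same argument applies after stopping $M$ and $A$. So for every bounded stopping time $\tau$,
$$\mathbb E\int\|M_\tau^\zeta\|^{16}\pi_U(d\zeta)\le C\,\mathbb EA_\tau^{16}.$$
Lenglart's domination inequality [RY, §IV.4], with exponent $s/16<1$, finishes the proof. ∎

Choose $\delta\in(0,1/4]$ with $p(1-\delta)>1$ and $s(1+\delta)<1$. For $0<r\le r_0:=\min(1/4,\delta\gamma_c/4)$, put
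$$b=\gamma_c^{-1}\log(1/r),\qquad\Delta_t=W_t'-bW_t .$$
Define
$$M_t^\varepsilon=\frac{r^{\varepsilon/\gamma_c}W_t^\varepsilon-r^{-\varepsilon/\gamma_c}W_t^{-\varepsilon}}{2\varepsilon}-\Delta_t. \tag{4.2}$$
Both $\Delta$ and $M^\varepsilon$ depend on $r$. The density of $M_t^\varepsilon$ is $w_t\,h(t,Y_t-b)$, where
$$h(t,y)=e^{-\varepsilon^2t/2}\,\frac{\sinh(\varepsilon y)}\varepsilon-y .$$
In particular, $M_t^\varepsilon$ is an entire function of $\zeta=\varepsilon^2$.

**Proposition 4.2.** Almost surely, $\nu^\varepsilon(f)=\lim_{t\to\infty}W_t^\varepsilon(f)$ exists for all $\varepsilon\in\Sigma_{r_0}$ and $f\in C_K^\alpha$. The map $\varepsilon\mapsto\nu^\varepsilon$ is norm continuous, and holomorphic in the interior. For each $r\le r_0$, almost surely $M_t^\varepsilon$ converges in norm, uniformly on $\Sigma_r$, to
$$M_\infty^\varepsilon=r^{\varepsilon/\gamma_c}\frac{\nu^\varepsilon}{2\varepsilon}-\nu .$$
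Moreover, $\mathbb E\sup_{\varepsilon\in\Sigma_r}\|M_\infty^\varepsilon\|^s\le Cr^s$.

*Proof.* Since $\partial_th+\frac12\partial_y^2h=0$, Itô's formula gives $d(w_th)=w_t(\gamma_ch-\partial_yh)\,dL_t$. For $|\zeta|\le2r^2$,
$$\gamma_ch-\partial_yh=-(1-e^{-\zeta t/2})(\gamma_cy-1)+e^{-\zeta t/2}\,O\big(r^2(1+|y|)^3e^{2r|y|}\big). \tag{4.3}$$
The factor $\gamma_cy-1$ is the corresponding coefficient for $\Delta_t$.

Put
$$\chi_r(\omega)=r\big[(\omega/r)^{1-\delta}+(\omega/r)^{1+\delta}\big].$$
For $y=Y_t-b$ we have $e^{-\gamma_cy}=e^{-\gamma_cY_t}/r$. Therefore
$$e^{-\gamma_cY_t}(1+|y|)^3e^{2r|y|}\le Ce^{-\gamma_cY_t}e^{\delta\gamma_c|y|}\le C\chi_r(e^{-\gamma_cY_t}). \tag{4.4}$$

Split time into blocks $T_j=[t_{N_j},t_{N_{j+1}}]$, where $N_j=2^j-1$ and $j\ge0$. Put $x_j=r2^{j/2}$. Lemma 3.1 with $q=p(1\pm\delta)$ gives
$$\mathbb E\Big(\sum_{n\ge N_j}\sum_{B\in\mathcal D_n}\chi_r(\omega_B)^p\Big)^{s/p}\le Cr^s\sum_\pm x_j^{-s(1\pm\delta)}\le Cr^s\max\big(x_j^{-5/4},x_j^{-3/4}\big)^s. \tag{4.5}$$

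Let $\rho_j=\min(r^2,2^{-j})$ and
$$U_j=\{\zeta:\ |\zeta|\le2r^2,\ \operatorname{Re}\zeta\ge-\rho_j\},$$
equipped with normalised area measure. For $\zeta\in U_j$ and $t\in T_j$,
$$|e^{-\zeta t/2}|\le C,\qquad|1-e^{-\zeta t/2}|+r^2\le C\min(1,x_j^2).$$
By (4.3) and (4.4), Lemma 4.1 applies to the increments of $M$ on $T_j$, with $\chi=C\min(1,x_j^2)\chi_r$.

If $\varepsilon\in\Sigma_r$, then $\operatorname{Re}\varepsilon^2\ge0$, so the disc of radius $\rho_j$ about $\varepsilon^2$ lies in $U_j$. The sixteenth power of the norm of a holomorphic function is subharmonic. Its value at $\varepsilon^2$ is therefore at most $4r^4/\rho_j^2=4\max(1,x_j^4)$ times its average over $U_j$. Together with Lemma 4.1 and (4.5), this yields
$$\begin{aligned}\mathbb E\sup_{t\in T_j}\sup_{\varepsilon\in\Sigma_r}\|M_t^\varepsilon-M_{t_{N_j}}^\varepsilon\|^s&\le Cr^s\Big[\max(1,x_j^{1/4})\min(1,x_j^2)\max\big(x_j^{-5/4},x_j^{-3/4}\big)\Big]^s\\&\le Cr^s\min(x_j,1/x_j)^{s/2}.\end{aligned}$$
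The sum over $j$ is at most $Cr^s$. Also
$$\|M_0^\varepsilon\|\le C|h(0,-b)|\le Cr^2\log^3(1/r). \tag{4.6}$$
This proves the uniform convergence and the moment bound.

It remains to identify the limit. By Lemma 3.1, $Y\ge-a$ on $[0,\infty)\times I$ for a finite random $a\ge0$. For $\varepsilon\in\Sigma_r$, both $\varepsilon$ and $\varepsilon^2$ have non-negative real part. Hence $|W_t^{-\varepsilon}|(I)\le e^{ra}W_t(I)\to0$. By (F1), $\Delta_t(f)\to\nu(f)$. The remaining assertions now follow from (4.2). ∎

## 5. The Laplace functional of critical chaos

Define $\vartheta$ by $2\vartheta=1+1/(4d)$.

**Lemma 5.1.** Uniformly over pairs of disjoint cubes $P,P'$ of side at most $1$,
$$\mathbb E[\nu(P)^\vartheta\nu(P')^\vartheta]\le C.$$

*Proof.* If the cubes are at distance greater than $1$, use independence and (F3). Otherwise they are separated by a coordinate hyperplane. By invariance, it then suffices to treat the two halves $H^-$ and $H^+$ of $[-4,4)^d$.

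For $(x,y)\in H^-\times H^+$, take the first $j\ge0$ for which the dyadic cubes $Q\ni x$ and $Q'\ni y$ of side $2^{-j}$ are at distance greater than $2^{-j}$. These cubes lie within $C2^{-j}$ of each other, and hence of the hyperplane. So $H^-\times H^+$ is covered by such products $Q\times Q'$, with at most $C2^{j(d-1)}$ in generation $j$.

Apply (2.1) at time $t_j$. The masses $\nu^{(t_j)}(2^jQ)$ and $\nu^{(t_j)}(2^jQ')$ are independent of each other and of $\mathcal F_{t_j}$. By (F3), Cauchy–Schwarz and (3.1),
$$\mathbb E[\nu(Q)^\vartheta\nu(Q')^\vartheta]\le C\,\mathbb E\max_{\overline Q}e^{-2\vartheta\gamma_cY_{t_j}}\le C\,\mathbb Ee^{-2\vartheta\gamma_cY_{t_j}(0)}=C2^{-jd+jd(2\vartheta-1)^2}.$$
Use subadditivity of $x^\vartheta$ and sum over the pairs. The series converges because $d(2\vartheta-1)^2<1$. ∎

Let $\mathbb H=\{\zeta:\operatorname{Re}\zeta\ge0\}$. For a bounded, compactly supported, $\mathbb H$-valued function $u$, put
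$$F(u)=\mathbb E[1-e^{-\nu(u)}].$$
Write $\|u\|_{\rm Lip}$ for the supremum norm plus the Lipschitz constant.

**Proposition 5.2.** There are $a,c\in\mathbb R$ and $\eta\in(0,1/2)$ such that the following holds with
$$\Psi(\zeta)=\zeta\big(c-a\gamma_c^{-1}\log\zeta\big),\qquad\Psi(0)=0.$$
For every cube $P$ of side $1$ and every Lipschitz $u:P\to\mathbb H$,
$$\Big|F(u\mathbf 1_P)-\int_P\Psi(u(x))\,dx\Big|\le C\|u\|_{\rm Lip}^{1+\eta}.$$

We will see in Lemma 6.1 that $a=1$.

*Proof.* Put $\Phi(\zeta)=F(\zeta\mathbf 1_{[0,1)^d})$. For $\zeta,\zeta'\in\mathbb H$ and $0<q<1$ we have $|e^{-\zeta}-e^{-\zeta'}|\le2|\zeta-\zeta'|^q$. So, by (F3), functions supported in a cube of side $2$ satisfy
$$|F(u)-F(u')|\le C_q\|u-u'\|_\infty^q. \tag{5.1}$$

*Step 1: locality.* We claim that, for some $\eta_1\in(0,1)$ and all cubes $P$ of side $1$ or $2$,
$$\Big|F(u\mathbf 1_P)-\int_P\Phi(u(x))\,dx\Big|\le C\lambda^{1+\eta_1},\qquad\lambda=\|u\|_{\rm Lip}. \tag{5.2}$$
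Since $|F|\le2$, we may assume $0<\lambda\le1$. Divide $P$ into cubes $Q$ of side $1/m$. Let $\bar u$ be the step function equal on $Q$ to the value $u_Q$ of $u$ at the centre of $Q$.

For complex numbers with $|Z_j|\le1$, telescoping gives
$$\Big|1-\prod_jZ_j-\sum_j(1-Z_j)\Big|\le\sum_{j<j'}|1-Z_j|\,|1-Z_{j'}|.$$
Hence Lemma 5.1 gives
$$\Big|F(\bar u\mathbf 1_P)-\sum_QF(u_Q\mathbf 1_Q)\Big|\le Cm^{2d}\lambda^{2\vartheta}.$$
Apply the same bound to the constant $u_Q$ on the unit cube. By stationarity,
$$|F(u_Q\mathbf 1_Q)-m^{-d}\Phi(u_Q)|\le Cm^d\lambda^{2\vartheta}.$$
It follows that $|F(\bar u\mathbf 1_P)-\int_P\Phi(\bar u)|\le Cm^{2d}\lambda^{2\vartheta}$. By (5.1), the left side of (5.2) is at most
$$Cm^{2d}\lambda^{2\vartheta}+C_q(\lambda/m)^q.$$
Take $m=\lceil\lambda^{-\tau}\rceil$ with $0<2d\tau<2\vartheta-1$, and then $q<1$ with $q(1+\tau)>1$. This proves (5.2).

*Step 2: a Poisson equation.* By (2.1) at time $\ell$, (5.2) and stationarity,
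$$\Phi(\zeta)=2^d\,\mathbb E\,\Phi\big(\zeta e^{-\gamma_cY_\ell(0)}\big)+O(|\zeta|^{1+\eta_1}). \tag{5.3}$$
Here we used that the Lipschitz norm of $e^{-\gamma_cY_\ell}$ on a cube has all moments.

For $\zeta\in\mathbb H$ with $|\zeta|\le1$, put $H_\zeta(y)=e^{\gamma_cy}\Phi(\zeta e^{-\gamma_cy})$. Let $\mathcal PH(y)=\mathbb EH(y+\beta_\ell)$. Since $w_\ell=2^de^{-\gamma_cY_\ell}$, Girsanov's theorem turns (5.3) into
$$H_\zeta=\mathcal PH_\zeta+\varrho_\zeta,\qquad|\varrho_\zeta(y)|\le Ce^{-2\kappa|y|},$$
where $2\kappa=\min(1,\eta_1\gamma_c)$. For $y<0$, the bound on $\varrho_\zeta$ follows from $|H_\zeta(y)|\le2e^{\gamma_cy}$. All bounds are uniform in $\zeta$.

By (5.1), also $|H_\zeta(y)|\le C_qe^{(1-q)\gamma_cy}$ for every $q\in(0,1)$. So the transform $\widehat H_\zeta(z)=\int e^{-zy}H_\zeta(y)\,dy$ converges absolutely on $\operatorname{Re}z=\kappa$. On this line,
$$\widehat{\mathcal PH_\zeta}(z)=e^{\ell z^2/2}\widehat H_\zeta(z)=\frac{\widehat\varrho_\zeta(z)}{e^{-\ell z^2/2}-1}.$$
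In the strip $|\operatorname{Re}z|\le\kappa$, the numerator is holomorphic and bounded. The denominator vanishes there only at $0$, to second order, and grows like $e^{\ell(\operatorname{Im}z)^2/2}$.

Invert the transform and move the contour to $\operatorname{Re}z=-\kappa$. After adding $\varrho_\zeta$, we get
$$H_\zeta(y)=a(\zeta)y+c(\zeta)+O(e^{-\kappa y})\qquad(y\ge0), \tag{5.4}$$
where $a(\zeta)=-\frac2\ell\widehat\varrho_\zeta(0)$ and $c(\zeta)=-\frac2\ell\widehat\varrho_\zeta{}'(0)$.

*Step 3: the coefficients.* By these formulas and dominated convergence, $a(\zeta)$ and $c(\zeta)$ are continuous on the closed half-disc and holomorphic inside it. Put $a=a(1)$ and $c=c(1)$. Both are real.

For real $\zeta\in(0,1]$ we have $H_\zeta(y)=\zeta H_1(y-\gamma_c^{-1}\log\zeta)$. Hence $a(\zeta)=a\zeta$ and $c(\zeta)=\Psi(\zeta)$ for these $\zeta$, and therefore on the whole half-disc. Taking $|\zeta|=1$ in (5.4) gives
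$$|\Phi(z)-\Psi(z)|\le C|z|^{1+\kappa/\gamma_c}\qquad(z\in\mathbb H,\ |z|\le1).$$
For $|z|\ge1$, the bound $|\Phi(z)-\Psi(z)|\le C_\eta|z|^{1+\eta}$ holds trivially for every $\eta>0$. Also, (5.2) remains true if $\eta_1$ is decreased, because its left side is bounded. Combining these bounds proves the proposition. ∎

## 6. Fluctuations for the reference field

All limits in this section are as $r\to0$. For $v>0$, let $t(v)=t_n$ with $n=\lceil v/(r^2\ell)\rceil$. Thus $v\le r^2t(v)\le v+r^2$. Note that $\Pi((v,\infty))=\sqrt{2/(\pi v)}$.

**Lemma 6.1.** In Proposition 5.2, $a=1$. For $v>0$ and real $f\in C_c^1(\mathbb R^d)$,
$$\mathbb E\Big[e^{-\frac ir(\nu-\Delta_{t(v)})(f)}\,\Big|\,\mathcal F_{t(v)}\Big]\longrightarrow\exp\Big(-\Pi((v,\infty))\int\Psi(if)\,d\nu\Big)$$
in probability.

*Proof.* Take $I$ to contain the support of $f$. Write $t=t(v)=t_n$ and $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. By (2.1), $\frac ir\nu(f)=\nu^{(t)}(u)$, where
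$$u(x)=\tfrac irf(2^{-n}x)\,e^{-\gamma_cY_t(2^{-n}x)}.$$

*The local pieces are small.* For $B\in\mathcal D_n$, let $\lambda_B$ be the Lipschitz norm of $u$ on the unit cube $2^nB$. Then
$$\lambda_B\le C_{f,v}\sqrt n\;\omega_B\Big(1+\max_{\overline I}|2^{-n}\nabla L_t|\Big).$$
Each derivative of positive order of $L_t(2^{-n}\,\cdot)$ has variance bounded uniformly in $n$. By Sobolev embedding and Gaussian concentration, the maximum of its gradient on a unit cube has uniformly Gaussian tails. A union bound gives $\max_{\overline I}|2^{-n}\nabla L_t|=O_{\mathbb P}(\sqrt n)$. So Lemma 3.1 gives
$$\sum_B\lambda_B^q=O_{\mathbb P}(n^{q-3/2})=o_{\mathbb P}(1)\qquad(1<q<3/2). \tag{6.1}$$

*Factorisation.* Let $Z_B=\exp(-\nu^{(t)}(u\mathbf 1_{2^nB}))$. Write $B\sim B'$ if $B\ne B'$ and $\operatorname{dist}(B,B')\le2^{-n}$. Order the cubes arbitrarily.

Given $\mathcal F_t$, the variable $Z_B$ is independent of the product of the earlier $Z_{B'}$ with $B'\not\sim B$. Subtract that product from the second argument of the covariance below, and subtract $1$ from the first. This gives
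$$\Big|\operatorname{Cov}_t\Big(Z_B,\prod_{B'<B}Z_{B'}\Big)\Big|\le\sum_{B'\sim B}\Big(\mathbb E_t|1-Z_B||1-Z_{B'}|+\mathbb E_t|1-Z_B|\;\mathbb E_t|1-Z_{B'}|\Big).$$
By Lemma 5.1 and (F3), each summand is at most $C\lambda_B^\vartheta\lambda_{B'}^\vartheta$. Each cube has boundedly many neighbours, so telescoping gives
$$\Big|\mathbb E_t\prod_BZ_B-\prod_B(1-F_B)\Big|\le C\sum_B\lambda_B^{2\vartheta},\qquad F_B=F(u\mathbf 1_{2^nB}).$$
Since $|1-F_B|\le1$ and $\operatorname{Re}F_B\ge0$, we also have
$$\Big|\prod_B(1-F_B)-e^{-\sum_BF_B}\Big|\le\sum_B|F_B|^2\le C\sum_B\lambda_B^{2\vartheta}.$$
Both errors tend to $0$ in probability, by (6.1).

*The exponent.* By Proposition 5.2, (6.1) and a change of variables,
$$\sum_BF_B=\int\Psi(u)\,dx+o_{\mathbb P}(1)=\frac1rW_t(\Psi(if))+\frac{ia}r\Delta_t(f)+o_{\mathbb P}(1).$$
Now (F2) gives
$$\mathbb E_t\,e^{-\frac ir(\nu-a\Delta_t)(f)}\longrightarrow\exp\Big(-\sqrt{2/(\pi v)}\int\Psi(if)\,d\nu\Big).$$

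It remains to show $a=1$. Replace $f$ by $\theta f$ and take expectations. The limit is continuous at $\theta=0$, so $(\nu-a\Delta_t)(f)/r$ is tight by Lévy's continuity theorem. On the other hand, $\Delta_t(f)\to\nu(f)$ in probability, by (F1) and (F2). Hence $(1-a)\nu(f)=0$ for every $f$, and so $a=1$. ∎

Write $Z_r\rightharpoonup Z$ if $\mathbb E[VZ_r]\to\mathbb E[VZ]$ for every bounded random variable $V$ on the probability space. For a real function $u(v,x)$, put
$$\mathcal E(u)=\exp\Big(-\iint\Psi(iu)\,d\Pi\,d\nu\Big).$$
Since $\operatorname{Re}\Psi(iu)=\pi|u|/(2\gamma_c)$, we have $|\mathcal E(u)|\le1$.

**Proposition 6.2.** Let $z_1,\dots,z_m\in\Sigma_1$. Let $f_1,\dots,f_m$ be random functions in $C_K^\alpha$, which may depend arbitrarily on the field. With $u=\operatorname{Re}\sum_j\phi_{z_j}f_j$,
$$\exp\Big(\frac ir\operatorname{Re}\sum_jM_\infty^{rz_j}(f_j)\Big)\rightharpoonup\mathcal E(u).$$

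*Proof.* *Step 1: increments of $\Delta$.* We first record an elementary fact. Let $0<v<v'$ and $|Z_r|,|Z_r'|\le1$. Suppose that $Z_r$ is $\mathcal F_{t(v')}$-measurable and that $\mathbb E[Z_r'\mid\mathcal F_{t(v')}]\to Z'$ in probability. Then
$$\mathbb E[Z_rZ_r'\mid\mathcal F_{t(v)}]-Z'\,\mathbb E[Z_r\mid\mathcal F_{t(v)}]\to0\quad\text{in }L^1. \tag{6.2}$$
Indeed, both $\mathbb E[Z'_r\mid\mathcal F_{t(v')}]$ and $\mathbb E[Z'\mid\mathcal F_{t(v)}]$ converge to $Z'$ in $L^1$.

Apply (6.2) with
$$Z_r=e^{-\frac ir(\Delta_{t(v')}-\Delta_{t(v)})(f)},\qquad Z'_r=e^{-\frac ir(\nu-\Delta_{t(v')})(f)}.$$
The limits in Lemma 6.1 do not vanish, so we may divide by them. We get
$$\mathbb E[Z_r\mid\mathcal F_{t(v)}]\to\exp\Big(-\Pi((v,v'])\int\Psi(if)\,d\nu\Big).$$

Now let $0<v_0<\dots<v_J$, and let $h_0,\dots,h_{J-1}\in C_c^1$ be real and deterministic. Iterate (6.2), and use $\mathbb E[V\mid\mathcal F_{t(v_0)}]\to\mathbb E[V\mid\mathcal F_\infty]$ in $L^1$. This gives
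$$\exp\Big(-\frac ir\sum_l(\Delta_{t(v_{l+1})}-\Delta_{t(v_l)})(h_l)\Big)\rightharpoonup\mathcal E\Big(\sum_l\mathbf 1_{(v_l,v_{l+1}]}h_l\Big). \tag{6.3}$$

*Step 2: approximation of $M$ by such increments.* Put $\varpi(v)=\min(v^{3/4},v^{1/4})$. For $z\in\Sigma_1$, the function $\phi_z$ is $\frac12$-Lipschitz and satisfies $|\phi_z(v)|\le\min(v/2,2)$.

Given $\theta\in(0,1)$, choose $v_0$ and $v_J$ so that $|\phi_z|\le\theta\varpi$ outside $[2v_0,v_J]$. Choose the intermediate points with mesh at most $\theta\varpi(v_0)$. Define
$$\psi_z=\sum_l\phi_z(v_l)\mathbf 1_{(v_l,v_{l+1}]},\qquad\psi_{z,r}=\sum_l\phi_z(v_l)\mathbf 1_{(t(v_l),t(v_{l+1})]}.$$
Then $|\phi_z-\psi_z|\le\theta\varpi$. For small $r$, also
$$|\phi_z(r^2t)-\psi_{z,r}(t)|\le\theta\varpi(r^2t)\quad\text{for all }t.$$

Consider the martingale $M_t^{rz}+\int_0^t\psi_{z,r}\,d\Delta$. On the block $T_j$ we have $r^2t\le2x_j^2$. Since $x_j\ge r$, we also have $r^2\le\sqrt r\,\varpi(x_j^2)$. By (4.3) and (4.4), Lemma 4.1 applies to the increments of this martingale on $T_j$, with $U$ a single point and
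$$\chi=C(\theta+\sqrt r)\,\varpi(x_j^2)\,\chi_r .$$
Observe that $\varpi(x^2)\max(x^{-5/4},x^{-3/4})=\min(x,1/x)^{1/4}$. Use (4.5), sum over $j$, and add (4.6). This gives
$$\limsup_{r\to0}\ \mathbb E\Big\|\frac1r\Big(M_\infty^{rz}+\int_0^\infty\psi_{z,r}\,d\Delta\Big)\Big\|^s\le C\theta^s. \tag{6.4}$$

*Step 3: deterministic $C^1$ test functions.* Apply (6.3) to $u_\theta=\operatorname{Re}\sum_j\psi_{z_j}f_j$. As $\theta\to0$, we have $u_\theta\to u$ pointwise and $|u_\theta|\le C\varpi\mathbf 1_K$. Hence
$$|\Psi(iu_\theta)|\le C(\varpi^{9/10}+\varpi^{11/10})\mathbf 1_K,$$
and the right side is $\Pi\otimes\nu$-integrable. Thus $\mathcal E(u_\theta)\to\mathcal E(u)$ almost surely. With (6.4), this proves the proposition for deterministic $f_j\in C_c^1$. The same domination shows that $\mathcal E(u)$ is continuous under uniform convergence of the $f_j$ with supports in a fixed compact set.

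*Step 4: random test functions.* If the $f_j$ take finitely many values in $C_c^1$, absorb the indicators of those values into $V$.

In general, let $K'$ be a compact neighbourhood of $K$. By mollification, $C_K^\alpha$ lies in the $C^{\alpha/2}$-closure of a countable set of $C^1$ functions supported in $K'$. So each $f_j$ is a limit in probability, in $C^{\alpha/2}_{K'}$, of finitely valued random $C^1$ functions. By Proposition 4.2, the norms of $M_\infty^{rz_j}/r$ in the dual of $C^{\alpha/2}_{K'}$ are tight. The approximation error is therefore small in probability, uniformly in small $r$. The continuity of $\mathcal E$ completes the proof. ∎

## 7. Proofs of the theorems

### Coupling

We use [JSW, Theorem A]. It concerns two centred Gaussian fields with values in a local Sobolev space, whose locally integrable covariances differ by an element of $H^{d+\eta_0}_{\rm loc}$. On any relatively compact subdomain, such fields can be coupled so that their difference is an almost surely Hölder continuous Gaussian process.

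Thus we may take $X=L+G$ near $K$, with $G$ Gaussian and Hölder continuous. No independence is asserted. We enlarge the space so that it carries the white noise defining $L$.

Decreasing $\alpha$ only strengthens the theorems. By the Gaussian zero–one law and Fernique's theorem, we may therefore assume that the $C^\alpha$ norm of $G$ near $K$ has Gaussian tails. Put
$$m_\varepsilon=\exp\big((\gamma_c-\varepsilon)G+\tfrac12(\gamma_c-\varepsilon)^2g_*\big).$$
This is an entire $C^\alpha$-valued function of $\varepsilon$. The variable
$$\Xi=\sup_{|\varepsilon|\le1/4}\big(\|m_\varepsilon\|_{C^\alpha}+\|\partial_\varepsilon m_\varepsilon\|_{C^\alpha}\big)$$
has all moments.

Under mollification, $G_\delta\to G$ and $\mathbb EX_\delta^2-\mathbb EL_\delta^2\to g(x,x)-g_*$, uniformly on $K$. (In this sentence $L_\delta$ denotes the mollification of $L$.) Hence, for real $\varepsilon$,
$$\mu^{\gamma_c-\varepsilon}(f)=\nu^\varepsilon(fm_\varepsilon). \tag{7.1}$$

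### Proof of Theorem 1

By Proposition 4.2, formula (7.1) defines the required version on $\Sigma_{r_0}$. This version is determined by its values at rational real $\varepsilon$. It is therefore a function of $X$, and the conclusions do not depend on the coupling.

Proposition 4.2 and (1.1) identify $\mu'=m_0\nu$. Hence
$$r^{\varepsilon/\gamma_c}\frac{\mu^{\gamma_c-\varepsilon}(f)}{2\varepsilon}-\mu'(f)=M_\infty^\varepsilon(fm_\varepsilon)+\nu\big(f(m_\varepsilon-m_0)\big). \tag{7.2}$$
For $\varepsilon\in\Sigma_r$, this functional has norm at most $C\,\Xi\,(\|M_\infty^\varepsilon\|+r\nu(K))$. Apply Proposition 4.2 and (F3) with an exponent in $(s,1)$, and then Hölder's inequality. This proves (a).

Given $\tau>1$, choose $s<1$ with $s\tau>1$, and take $r=2^{-n}$. The supremum of the norms in (a) exceeds $rn^\tau$ with probability $O(n^{-s\tau})$. By Borel–Cantelli, this happens for only finitely many $n$. Moreover, $r^{-\varepsilon/\gamma_c}=1+O(rn)$ on $\Sigma_r$. Choosing $n$ with $r/2<|\varepsilon|\le r$ proves (b).

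Finally, exhaust $D$ by compact sets. For real $\varepsilon$ the measures are positive, so convergence on compactly supported Hölder functions implies vague convergence. ∎

### Proof of Theorem 2

Let $\widetilde R^z_r(f)$ be the left side of (7.2) at $\varepsilon=rz$, divided by $r$. This family is tight by Theorem 1(a). Since $r^{-rz/\gamma_c}=e^{rzb}$ and $rb^2\to0$,
$$R_r^z(f)=e^{rzb}\widetilde R_r^z(f)+\frac{e^{rzb}-1-rzb}{r}\,\mu'(f)=\widetilde R_r^z(f)+o_{\mathbb P}(1). \tag{7.3}$$
At $\varepsilon=0$ we have $\partial_\varepsilon m_\varepsilon=-(G+\gamma_cg_*)m_0$. So (7.2) gives
$$\widetilde R_r^z(f)=\tfrac1rM_\infty^{rz}(fm_0)-z\,\mu'\big(f(G+\gamma_cg_*)\big)+o_{\mathbb P}(1).$$

Apply Proposition 6.2 to the random functions $f_jm_0$, and use $\operatorname{Re}\sum_jz_jf_j=\int u\,d\Pi$. We obtain
$$e^{\,i\operatorname{Re}\sum_jR_r^{z_j}(f_j)}\rightharpoonup\exp\Big(-\iint\Psi(ium_0)\,d\Pi\,d\nu-i\iint u\,(G+\gamma_cg_*)\,d\Pi\,d\mu'\Big).$$
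Because $a=1$ and $\gamma_c^{-1}\log m_0=G+\gamma_cg_*/2$,
$$\Psi(ium_0)=m_0\big[\Psi(iu)-iu(G+\gamma_cg_*/2)\big].$$
The terms containing $G$ therefore cancel. The exponent becomes
$$-\iint\big[\Psi(iu)+iu\gamma_cg_*/2\big]\,d\Pi\,d\mu'.$$
Finally, $iu\log(iu)=iu\log|u|-\frac\pi2|u|$. This gives the stated formula with $\kappa_d=c+\gamma_cg_*/2$. The reference field was fixed once for each dimension, so $\kappa_d$ does not depend on $X$. ∎

### Proof of Theorem 3

Take a Whitney partition of unity $(\theta_j)$ on $D$. The function $\theta_j$ is supported in $\overline B(y_j,\rho_j/2)$, where $\rho_j=\operatorname{dist}(y_j,\partial D)$. We have $|\nabla\theta_j|\le C/\rho_j$ and $\sum_j\rho_j^2<\infty$.

By the Markov property, $X(y_j+\rho_j\,\cdot)=X_j+h_j$ on the unit disc, where $X_j$ is a zero-boundary GFF and $h_j$ is harmonic. Writing $\operatorname{CR}$ for the conformal radius, Koebe's theorem gives
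$$\operatorname{Var}h_j(x)=\log\frac{\operatorname{CR}(y_j+\rho_jx,D)}{\rho_j(1-|x|^2)}\le C\qquad(|x|\le3/4).$$
By harmonicity, the $C^1$ norm of $h_j$ on $\overline B(0,1/2)$ has Gaussian tails, uniformly in $j$.

Let $\mu_j^\gamma$ be the chaos of $X_j$. By scaling,
$$\mu^{2-\varepsilon}(f\theta_j)=\mu_j^{2-\varepsilon}(f_jm_{j,\varepsilon}),$$
where
$$f_j=(f\theta_j)(y_j+\rho_j\,\cdot),\qquad m_{j,\varepsilon}=\rho_j^{\,2+(2-\varepsilon)^2/2}e^{(2-\varepsilon)h_j}.$$
Here $\|f_j\|_{C^\alpha}\le C\|f\|_{C^\alpha(\overline D)}$. The analogue of $\Xi$ for $m_{j,\varepsilon}$ has $L^q$ norm at most $C_q\rho_j^3$, for every $q<\infty$.

Repeat the argument at (7.2), now using Theorem 1 for the unit disc with $K=\overline B(0,1/2)$. It gives $\mathbb E\,\mu'(\theta_j)^s\le C\rho_j^{3s}$ and, in the dual norm of $C^\alpha(\overline D)$,
$$\mathbb E\sup_{\varepsilon\in\Sigma_r}\Big\|\theta_j\Big(r^{\varepsilon/2}\frac{\mu^{2-\varepsilon}}{2\varepsilon}-\mu'\Big)\Big\|^s\le C\rho_j^{3s}r^s. \tag{7.4}$$
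The constant and the admissible range of $r$ do not depend on $j$.

For $s\ge2/3$, these bounds are summable in $j$. Hence $\mu'(D)<\infty$, and the series over $j$ converges almost surely in norm, uniformly on $\Sigma_r$. This gives the continuous, holomorphic version and Theorem 1(a). Smaller $s$ follow by Jensen's inequality, and (b) follows as before.

Theorem 2 applies to test functions multiplied by $\sum_{j\le J}\theta_j$. By (7.4), the omitted part of $\widetilde R_r^z(f)$ has $s$-th moment at most $C\sum_{j>J}\rho_j^{3s}$, uniformly in small $r$. Since $\mu'(D)<\infty$, the limiting expression converges as $J\to\infty$ by dominated convergence. With (7.3), this proves Theorem 2 on $\overline D$. ∎
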